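# Conjugacy and isomorphism are undecidable for bireversible automata groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bireversible transducer on two letters whose group has unsolvable conjugacy problem. We also show that no algorithm decides whether two bireversible transducers on two letters generate isomorphic groups. On a larger alphabet we obtain a finitely presented example with unsolvable conjugacy problem. All these groups consist of affine maps of the field $\mathbb F_2(t)$, and their word problem is solvable in polynomial time.

## 1. Introduction

A group generated by a finite invertible transducer is given by a finite table, and its word problem can be solved from that table. Grigorchuk, Nekrashevych and Sushchanskii asked which other classical decision problems are solvable for these groups, among them conjugacy and isomorphism [8]. Šunić and Ventura showed that the conjugacy problem can be unsolvable [15]. Gillibert [6] and Bartholdi and Mitrofanov [1] did the same for the order problem.

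Less is known for bireversible transducers. These correspond to lattices in products of two trees, and their groups lie in commensurators of tree lattices [7]. The class is restrictive, because no non-trivial element of such a group has a trivial section. This excludes the actions used in [15], which contain adding machines. The restrictions are especially strong on two letters, where Klimann proved that finiteness of the group is decidable [9].

In this paper we settle the conjugacy and isomorphism problems for bireversible transducers. Both are unsolvable, already on two letters, which is the smallest possible alphabet (Theorems 1 and 3). On 64 letters the group with unsolvable conjugacy problem can be chosen finitely presented (Theorem 2). Our method does not settle the order problem for this class, which is raised in [1].

The overall plan is that of [15], based on the orbit undecidability of Bogopolski, Martino and Ventura [3]. One places Mihailova's fibre product [11] in the linear part of an affine group, so that conjugacy of translations becomes an orbit problem. The argument for isomorphism goes back to Miller [12]. Affine maps of power series have been used to produce bireversible transducers for lamplighter type groups [4, 13, 14] and, by Caprace and Vast, for affine arithmetic groups [5].

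In Section 3 we describe a large group of bireversible affine maps by imposing the same condition at $t=0$ and at $t=\infty$. On two letters there is a further constraint. Taking a section conjugates the linear part by $t$, so the fibre product has to be normalised by $t$. We arrange this in Section 4 by writing $\mathbb F_2(t)$ as a tensor product of two subfields.

## 2. Preliminaries

A *transducer* is a tuple $\mathscr A=(Q,A,\cdot,\circ)$, where $Q$ and $A$ are finite sets. On reading the letter $a$ in state $q$, it writes $q\circ a\in A$ and moves to $q\cdot a\in Q$.

It is *invertible* if every map $a\mapsto q\circ a$ is a permutation. In this case each state defines an automorphism of the rooted tree $A^*$ and of its boundary $A^\omega$, and these automorphisms generate a group $\mathcal G(\mathscr A)$. Exchanging input and output gives the inverse transducer $\mathscr A^{-1}$.

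The transducer is *reversible* if every map $q\mapsto q\cdot a$ is a permutation, that is, if its dual is invertible. It is *bireversible* if it is invertible and both $\mathscr A$ and $\mathscr A^{-1}$ are reversible.

We use two classical facts, both found in [10, Chapter IV].

* (Novikov–Boone) Some finitely presented group has unsolvable word problem.
* (Adian–Rabin) There is an integer $r$ such that no algorithm decides whether a finite presentation on $r$ generators defines the trivial group. The number $r$ can be fixed because Rabin's construction adds a fixed number of generators to a fixed group.

### 2.1 Bireversibility via the dual action

The *section* of a tree automorphism $g$ at $u\in A^*$ is defined by $g(u\xi)=g(u)\,g|_u(\xi)$. We say that $g$ is *finite-state* if it has finitely many sections. The maps $g\mapsto g|_a$ describe the action of the dual transducer, and one condition on them gives bireversibility.

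**Lemma 1.** *Let $B$ be a group of finite-state automorphisms of $A^*$ which is closed under sections. Suppose that $g\mapsto g|_a$ is injective on $B$ for every $a\in A$. Let $e\ge 1$, and let $G\le B$ be a finitely generated subgroup closed under sections at words of length $e$. Then $G$ is generated by a bireversible transducer on the alphabet $A^e$.*

*Proof.* Take a finite generating set of $G$, and let $Q$ consist of the sections of its elements at words of length divisible by $e$. Then $Q$ is finite and generates $G$. It is the state set of an invertible transducer on $A^e$, with $q\cdot u=q|_u$ and $q\circ u=q(u)$.

For $u\in A^e$, the map $q\mapsto q|_u$ is a composition of injections, so it permutes $Q$. The inverse transducer is obtained in the same way from $Q^{-1}\subseteq B$, so it is reversible too. ∎

## 3. Bireversible transducers from affine maps

From now on $A=\mathbb F_2$, and we identify $a_0a_1\ldots\in A^\omega$ with $\sum a_it^i\in\mathbb F_2[[t]]$. Put
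$$K=\mathbb F_2(t),\qquad s=t^6,\qquad k=\mathbb F_2(s).$$
Let $\nu_0$ and $\nu_\infty$ be the orders of vanishing at $t=0$ and at $t=\infty$, and let
$$V=\{v\in K:\ \nu_0(v)\ge 0,\ \nu_\infty(v)\ge 1\}.$$
For a polynomial $D$ with $D(0)\neq 0$, the set $V_D=\{f/D:\deg f<\deg D\}$ is a finite subgroup of $V$.

**Definition 1.** A $k$-linear map $T:K\to K$ is *admissible* if
$$\nu(T\xi-\xi)>\nu(\xi)\qquad\text{for all }\xi\ne 0\text{ and for both }\nu\in\{\nu_0,\nu_\infty\}.$$

An admissible map preserves both valuations. It is therefore injective, and it is bijective because $\dim_kK=6$. By the ultrametric inequality the admissible maps form a group $\mathcal U$. This group preserves $V$ and is normalised by multiplication by $t$.

Each $T\in\mathcal U$ extends by continuity to an isometry of $\mathbb F_2[[t]]$. Hence the maps
$$[T,v]:\xi\mapsto T\xi+v\qquad (T\in\mathcal U,\ v\in V)$$
form a group $B\simeq V\rtimes\mathcal U$ of automorphisms of the binary tree.

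**Proposition 1.** *The group $B$ satisfies the hypotheses of Lemma 1. For $a\in\mathbb F_2$, the map $[T,v]$ sends the letter $a$ to $b=a+v(0)$, and*
$$[T,v]\big|_a=\Big[\,t^{-1}Tt,\ \frac{Ta+v-b}{t}\,\Big].\tag{1}$$

*Proof.* Put $u=Ta+v$. The function $Ta-a$ vanishes at $0$ and at $\infty$. So $u$ is regular at both points, with $u(0)=b$ and $u(\infty)=a$. Thus $v'=(u-b)/t$ lies in $V$, and
$$[T,v](a+t\xi)=b+t\big((t^{-1}Tt)\xi+v'\big).$$
This proves (1) and shows that $B$ is closed under sections.

Fix $a$. The section (1) determines $T$ and $v'$. Evaluating $tv'=u-b$ at $\infty$ gives $b=a-(tv')(\infty)$. So the section also determines $b$, and then $v=tv'+b-Ta$. Hence the section map at $a$ is injective.

Finally, the conjugate $T_n=t^{-n}Tt^n$ depends only on $n$ modulo $6$. Choose a common denominator $D$ of $v,T_0(1),\ldots,T_5(1)$ with $D(0)\ne0$. By (1) and induction, every section of $[T,v]$ has the form $[T_n,w]$ with $w\in V_D$. So $[T,v]$ is finite-state. ∎

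### 3.1 A finitely generated module of translations

Consider the following elements of $k$:
$$c=\frac{s}{(1+s)^2},\qquad \lambda=1+c=\frac{1+s+s^2}{(1+s)^2},\qquad \mu=1+\lambda+\lambda^2=\frac{1+s+s^2+s^3+s^4}{(1+s)^4}.$$
We have $\nu_0(c)=\nu_\infty(c)=6$ and $\mu=1+c+c^2$, so multiplication by $\lambda$ and by $\mu$ is admissible. These two scalars generate a central subgroup $S\simeq\mathbb Z^2$ of $\mathcal U$. The additive span of $S$ is the ring $R=\mathbb F_2[\lambda^{\pm1},\mu^{-1}]$. Put
$$\delta=(1+s)(1+s+s^2)(1+s+s^2+s^3+s^4),\qquad O=\mathbb F_2[t^{\pm1},\delta^{-1}],\qquad N=V\cap O .$$

**Lemma 2.** *$N$ is a free $R$-module with basis $e_j=t^j/(1+t^{12})$, $0\le j<12$.*

*Proof.* The elements of $R$ lie in $O$ and are regular at $0$ and $\infty$. So $N$ is an $R$-module, and it contains the $e_j$.

The rational function $c=t^6/(1+t^{12})$ has degree $12$, so $t$ has degree $12$ over $\mathbb F_2(c)$. Hence the $e_j$ are linearly independent over $\mathbb F_2(c)\supseteq R$.

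Let $v\in N$. For large $m$, the only poles of $(\lambda\mu)^mv$ are zeros of $1+s$. Thus $(\lambda\mu)^mv\in V_D$ with $D=(1+t^{12})^n$ for some $n$. The space $V_D$ has dimension $12n$ over $\mathbb F_2$. It contains the $12n$ independent elements $c^ie_j$ with $0\le i<n$, so they span it. Therefore $v\in\sum_j Re_j$. ∎

Let $\mathcal U_0=\{T\in\mathcal U:T(O)=O\}$. This group contains $S$ and preserves $N$. For $H\le\mathcal U_0$ define
$$G(H)=\{[T,v]:T\in HS,\ v\in N\}\simeq N\rtimes HS .$$

**Proposition 2.** *Let $H\le\mathcal U_0$ be finitely generated and normalised by $t^e$. The following hold.*

i) *$G(H)$ is generated by a bireversible transducer on $2^e$ letters, which can be computed from generators of $H$.*

ii) *Two translations $[1,v]$ and $[1,v']$ are conjugate in $G(H)$ if and only if $v'\in HSv$.*

iii) *Given $v\in N$, one can compute a word in the states and their inverses that represents $[1,v]$.*

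*Proof.* i) By Lemma 2, $G(H)$ is generated by $H$, $\lambda$, $\mu$ and the twelve translations $[1,e_j]$. Formula (1) shows that $N\rtimes\mathcal U_0$ is closed under sections. It also shows that a section at a word of length $e$ replaces the linear part $T$ by $t^{-e}Tt^e$. So Lemma 1 applies to $G(H)$. The state set is computed by iterating (1) until no new state appears.

ii) We have $[T,w][1,v][T,w]^{-1}=[1,Tv]$.

iii) Affine maps are $7\times7$ matrices over $k$, so they can be multiplied and compared. Enumerate words until one evaluates to $[1,v]$. ∎

This matrix representation also solves the word problem of $G(H)$ in polynomial time. After denominators are cleared, the degrees of the entries grow at most linearly with the length of the word.

### 3.2 Free groups of admissible maps

**Lemma 3.** *Let $L:K\to K$ be $k$-linear, with $L^2=0$ and $L(\mathbb F_2[t^{\pm1}])\subseteq\mathbb F_2[t^{\pm1}]$. Then $1+c^mL$ belongs to $\mathcal U_0$ for all large $m$.*

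*Proof.* Let $\nu\in\{\nu_0,\nu_\infty\}$. Since $\nu(k^*)=6\mathbb Z$, for $\alpha_0,\ldots,\alpha_5\in k$ we have
$$\nu\Big(\sum_j\alpha_jt^j\Big)=\min_j\nu(\alpha_jt^j).$$
So there is a constant $C$ with $\nu(L\xi)\ge\nu(\xi)-C$ for all $\xi$, and $1+c^mL$ is admissible once $6m>C$. This map sends $O$ into $O$, because $\delta\in k$ and $c\in O$. It is its own inverse, so it lies in $\mathcal U_0$. ∎

The next lemma is the usual ping-pong argument for transvections.

**Lemma 4.** *Let $E$ be a finite-dimensional $k$-space, let $v_1,\ldots,v_n,w\in E$, and let $\varphi_1,\ldots,\varphi_n$ be linear forms on $E$. Suppose that*

* *$\varphi_i(v_j)=0$ if and only if $i=j$;*
* *$\varphi_i(w)\neq0$ and $v_i\notin kw$ for all $i$.*

*Then, for all large $m$, the maps $u_i(\xi)=\xi+c^m\varphi_i(\xi)v_i$ generate the free product of $n$ groups of order two, and no non-trivial element of this group preserves the line $kw$.*

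*Proof.* Each $u_i$ is an involution. Give $k$ the absolute value at $s=1$, so that $|c|>1$, and give $E$ the maximum norm in some basis. Choose $\rho>0$ so small that the balls $X_j=\{\xi:\|\xi-v_j\|\le\rho\}$ miss $kw$, and that $|\varphi_i|$ is constant on $X_j$ whenever $i\ne j$.

If $\xi=w$, or if $\xi\in X_j$ with $j\ne i$, then
$$u_i(\xi)=c^m\varphi_i(\xi)\Big(v_i+\frac{\xi}{c^m\varphi_i(\xi)}\Big).$$
For these $\xi$ the ratio $\|\xi\|/|\varphi_i(\xi)|$ is bounded. So for large $m$ the vector $u_i(\xi)$ is a non-zero multiple of an element of $X_i$.

By induction, a non-empty word $u_{i_\ell}\cdots u_{i_1}$ with distinct consecutive indices sends $w$ to a non-zero multiple of an element of $X_{i_\ell}$. Such a word does not preserve $kw$, which proves both claims. ∎

For $d\in\{2,3\}$ put $\theta_d=t^{6/d}$ and $E_d=k(\theta_d)$. Then $\theta_d^d=s$ and $\dim_kE_d=d$. The two degrees are coprime, so multiplication gives an isomorphism
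$$E_2\otimes_kE_3\simeq K .$$
It maps $\mathbb F_2[\theta_2^{\pm1}]\otimes_{\mathbb F_2[s^{\pm1}]}\mathbb F_2[\theta_3^{\pm1}]$ onto $\mathbb F_2[t^{\pm1}]$. Under it, multiplication by $t$ becomes $\theta_2\otimes\theta_3^{-1}$.

**Proposition 3.** *Let $r\ge1$ and $d\in\{2,3\}$. There are a non-zero $w_d\in\mathbb F_2[\theta_d^{\pm1}]$ and elements $x^{(d)}_{i,a}\in GL_k(E_d)$, for $1\le i\le r$ and $a\in\mathbb Z/d$, with the following properties.*

i) *The $x^{(d)}_{i,a}$ are a basis of a free group $F^{(d)}$, and no non-trivial element of $F^{(d)}$ preserves $kw_d$.*

ii) *$\theta_d\,x^{(d)}_{i,a}\,\theta_d^{-1}=x^{(d)}_{i,a+1}$.*

iii) *For $g\in F^{(2)}$ and $h\in F^{(3)}$, the map $g\otimes h$ lies in $\mathcal U_0$.*

iv) *For $g_0,g_1,g_2\in F^{(2)}$, the map $g_0\oplus g_1\oplus g_2$ of $K=E_2\oplus tE_2\oplus t^2E_2$, given by $t^j\xi\mapsto t^jg_j\xi$, lies in $\mathcal U_0$.*

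*Proof.* Write $\theta=\theta_d$ and $E=E_d$. The class of $\theta$ has order $d$ in the infinite group $E^*/k^*$. So we may choose $v_1,\ldots,v_{2r}\in E^*$ such that the $2rd$ lines $k\theta^av_i$, with $0\le a<d$, are distinct.

Since $k$ is infinite, there is a linear form $\varphi_i$ that vanishes on $kv_i$ and on none of the other lines. There is also a vector $w_d$ that lies on none of these lines and in none of the kernels of the forms $\varphi_i\theta^{-a}$. After rescaling, we may assume that $v_i,w_d\in\mathbb F_2[\theta^{\pm1}]$ and that $\varphi_i$ maps $\mathbb F_2[\theta^{\pm1}]$ into $\mathbb F_2[s^{\pm1}]$.

Lemma 4 applies to the pairs $(\theta^av_i,\varphi_i\theta^{-a})$ and to $w_d$. It gives involutions $u_{i,a}=\theta^au_{i,0}\theta^{-a}$. These depend only on $a$ modulo $d$, because $\theta^d$ is a scalar. Put
$$x^{(d)}_{i,a}=u_{2i-1,a}\,u_{2i,a}.$$
These elements have infinite order and lie in distinct infinite dihedral factors of a free product. This gives i) and ii).

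The maps in iii) and iv) are products of the maps of $K$ obtained by letting one $u_{i,a}$ act on one tensor factor or on one summand. There are finitely many of these, and each has the form $1+c^mL$ with $L$ as in Lemma 3 and independent of $m$. So iii) and iv) hold once $m$ is large. ∎

## 4. Conjugacy in terms of linear orbits

Let $P=\langle p_1,\ldots,p_r\mid \mathcal R\rangle$ be a finite presentation.

### 4.1 The binary case

Apply Proposition 3 with this $r$. Write $F=F^{(2)}$ and $F'=F^{(3)}$, with bases $x_{i,a}$ and $y_{i,b}$. Choose $m$ so large that
$$\omega=c^m\,w_2\otimes w_3=c^mw_2w_3$$
belongs to $N$.

**Lemma 5.** *If $(g,h)\in F\times F'$ and $g\otimes h$ preserves $k\omega$, then $g=h=1$.*

*Proof.* Proportional non-zero pure tensors have proportional factors. So $g$ preserves $kw_2$ and $h$ preserves $kw_3$, and Proposition 3 i) applies. ∎

We may thus regard $F\times F'$ as a subgroup of $\mathcal U_0$ that meets $S$ trivially. Define $\pi:F\to P$ and $\pi':F'\to P$ by $\pi(x_{i,a})=\pi'(y_{i,b})=p_i$, and consider the fibre product
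$$H_P=\{(g,h)\in F\times F':\ \pi(g)=\pi'(h)\}.$$

**Lemma 6.** *The group $H_P$ is normalised by $t$. It is generated by the finitely many pairs $(x_{i,a},y_{i,b})$ together with the pairs $(\rho(x_{1,0},\ldots,x_{r,0}),1)$, $\rho\in\mathcal R$.*

*Proof.* Conjugation by $t=\theta_2\otimes\theta_3^{-1}$ changes only the second indices of the basis elements. The maps $\pi$ and $\pi'$ do not depend on these indices, which proves the first claim.

Let $H\le H_P$ be generated by the listed pairs. It projects onto $F$ and onto $F'$, so $\{g:(g,1)\in H\}$ is normal in $F$. This subgroup contains the relators and the elements $x_{i,0}^{-1}x_{i,1}$, so it contains $\ker\pi$.

Now let $(g,h)\in H_P$, and choose $(g',h)\in H$. Then $g'^{-1}g\in\ker\pi$, whence $(g,h)\in H$. ∎

**Theorem 1.** *For every finite presentation $P$ there is a bireversible transducer $\mathscr A_P$ on two letters such that the word problem of $P$ reduces to the conjugacy problem of $\mathcal G(\mathscr A_P)$. In particular, some bireversible transducer on two letters generates a group with unsolvable conjugacy problem.*

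*Proof.* By Lemma 6 and Proposition 2 i) with $e=1$, there is such a transducer with $\mathcal G(\mathscr A_P)=G(H_P)$.

Given a word in the $p_i^{\pm1}$, let $g\in F$ be the same word in the $x_{i,0}^{\pm1}$. The vector $\omega_g=(g\otimes1)\omega$ lies in $N$, because $g\otimes1\in\mathcal U_0$. By Proposition 2 iii) we can compute words representing $[1,\omega]$ and $[1,\omega_g]$.

By Proposition 2 ii), these two elements are conjugate exactly when
$$(g\otimes 1)\,\omega=\alpha\,(g_1\otimes h_1)\,\omega\qquad\text{for some }\alpha\in S,\ (g_1,h_1)\in H_P .$$
By Lemma 5 this equation forces $(g_1,h_1)=(g,1)$. So it has a solution if and only if $(g,1)\in H_P$, that is, if and only if the given word is trivial in $P$. The last assertion follows from the Novikov–Boone theorem. ∎

### 4.2 A finitely presented example

We first apply Baumslag's argument [2] to the scalars $\lambda$ and $\mu$.

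**Lemma 7.** *The group $N\rtimes S$ is finitely presented.*

*Proof.* Consider the group with generators $\lambda,\mu,z_0,\ldots,z_{11}$, and write $z_{i,n}=\lambda^nz_i\lambda^{-n}$. Impose the relations
$$[\lambda,\mu]=1,\qquad z_i^2=1,\qquad \mu z_i\mu^{-1}=z_{i,0}z_{i,1}z_{i,2},\qquad [z_{i,0},z_{j,n}]=1\quad(0\le n\le2),$$
for all $i,j$. By Lemma 2, this group maps onto $N\rtimes S$ with $z_i\mapsto e_i$.

Suppose that $z_{i,n}$ and $z_{j,n'}$ commute whenever $|n-n'|\le\ell$, where $\ell\ge2$. Conjugating $[z_{i,0},z_{j,\ell-1}]=1$ by $\mu$ gives
$$[\,z_{i,0}z_{i,1}z_{i,2},\ z_{j,\ell-1}z_{j,\ell}z_{j,\ell+1}\,]=1 .$$
Among these six elements, every pair other than $z_{i,0},z_{j,\ell+1}$ is known to commute. So this pair commutes as well.

By induction the $z_{i,n}$ generate an abelian group $Z$ of exponent two, and $\mu Z\mu^{-1}\subseteq Z$. The normal closure of the $z_i$ is therefore the abelian group $\bigcup_n\mu^{-n}Z\mu^n$, and the quotient by it is $S$.

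This normal closure is an $R$-module generated by the $z_i$. Their images are a basis of $N$, so it maps isomorphically onto $N$. Hence the presentation defines $N\rtimes S$. ∎

**Theorem 2.** *Some bireversible transducer on $64$ letters generates a finitely presented group with unsolvable conjugacy problem.*

*Proof.* Let $P$ have unsolvable word problem, and put $n=r+|\mathcal R|$. Apply Proposition 3 with $n$ in place of $r$. Write $x_i=x^{(2)}_{i,0}$ and $w=w_2$.

Let $F_0=\langle x_1,\ldots,x_r\rangle$, and let $M\le F_0\times F_0$ consist of the pairs with equal images in $P$. As in Lemma 6, $M$ is generated by the $r$ pairs $(x_i,x_i)$ and the pairs $(\rho,1)$, $\rho\in\mathcal R$. List these generators as $(g_j,h_j)$, $1\le j\le n$. Following [15], we add a third block and put
$$H=\langle\, g_j\oplus h_j\oplus x_j:\ 1\le j\le n\,\rangle\le\mathcal U_0 .$$
The third block shows that $H$ is free of rank $n$ and contains no non-trivial scalar. Hence $G(H)=(N\rtimes S)\rtimes H$ is finitely presented, by Lemma 7. Since $t^6$ is a scalar, Proposition 2 applies with $e=6$.

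Choose $m$ with $\omega'=c^m(w+tw)\in N$, and let $g\in F_0$. The translations by $\omega'$ and by $(g\oplus1\oplus1)\omega'$ are conjugate in $G(H)$ exactly when
$$gw=\alpha g'w\quad\text{and}\quad w=\alpha h'w\qquad\text{for some }\alpha\in S,\ (g',h')\in M .$$
By Proposition 3 i), these equations force $g'=g$ and $h'=1$. So the translations are conjugate if and only if $g$ is trivial in $P$. ∎

### 4.3 The isomorphism problem

We return to the groups of Section 4.1.

**Lemma 8.** *$G(H_P)$ is isomorphic to $G(F\times F')$ if and only if $P$ is trivial.*

*Proof.* If $P$ is trivial, the two groups are equal.

For the converse, note that $G(H_P)/N\simeq H_P\times S$ is torsion-free. So $N$ is the set of torsion elements of $G(H_P)$. The group $H_P$ has trivial centre, because it projects onto the non-abelian free groups $F$ and $F'$. Hence $H_P$ is the quotient of $G(H_P)/N$ by its centre. The same holds for $F\times F'$, so an isomorphism $G(H_P)\simeq G(F\times F')$ gives $H_P\simeq F\times F'$.

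Write accordingly $H_P=C\times D$, with $C$ and $D$ non-trivial. The projections of $C$ and $D$ to $F$ are commuting normal subgroups which generate $F$. A non-trivial normal subgroup of a non-abelian free group has trivial centraliser. So one of these projections is trivial and the other is $F$. The same holds for $F'$.

Neither $C$ nor $D$ has both projections trivial, so one of them equals $F\times1$. Thus $F\times1\le H_P$, and $P=\pi(F)$ is trivial. ∎

**Theorem 3.** *There is a bireversible transducer $\mathscr B$ on two letters for which the following problem is undecidable.*

* *Input: a bireversible transducer $\mathscr A$ on two letters.*
* *Question: are $\mathcal G(\mathscr A)$ and $\mathcal G(\mathscr B)$ isomorphic?*

*Proof.* Take $r$ as in the Adian–Rabin theorem, and fix the matrices of Proposition 3 for this $r$. By Proposition 2 there is a bireversible transducer $\mathscr B$ on two letters that generates $G(F\times F')$.

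By Lemma 6 and Proposition 2 i), the transducer $\mathscr A_P$ can be computed from a presentation $P$ on $r$ generators. By Lemma 8, an algorithm for the stated problem would decide whether $P$ is trivial. ∎

## 5. Open Problems

**Problem 1.** Is the order problem decidable for groups generated by bireversible transducers (see [1])? The groups above cannot give a negative answer, since the order of a matrix over $k$ is computable.

**Problem 2.** Can the transducer of Theorem 2 be chosen on two letters? The group $H$ in its proof is only required to be normalised by $t^6$.

**Problem 3.** Does some bireversible transducer generate a torsion-free group with unsolvable conjugacy problem?
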